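# Counting lattice lines: a short proof of crystalline motion in the Blume–Emery–Griffiths model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cicalese, Fusco and Savaré determined the continuum limit of the minimizing movements of a wetted octagonal crystal in the Blume–Emery–Griffiths model, both with and without evaporation of the surfactant. We give a short, self-contained proof of both theorems. The three-phase functional is bounded below by a count of the lattice lines that meet the crystal, and the minimum of this bound is attained. The proof applies to all minimizers and sharpens the known velocity law for rectangles.

## 1. The result

### The scheme

Fix $k\in(1/3,1)$, $\zeta>0$ and $\gamma>0$ with $\gamma\ne2$. We rescale the lattice $\varepsilon\mathbb Z^2$ of [CFS] to $\mathbb Z^2$ and divide their functional by $\varepsilon$. Put
$$\kappa=1-k\in(0,2/3),\qquad \tau=\zeta\varepsilon,\qquad \lambda=\varepsilon/\zeta,\qquad \eta=\varepsilon^{\gamma-2}/\zeta .$$

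A configuration $u:\mathbb Z^2\to\{-1,0,1\}$ has a finite *crystal* $I=\{u=1\}$ and a finite *surfactant set* $Z=\{u=0\}$. Its energy $E(u)$ is a sum over nearest-neighbour bonds. A bond costs $\kappa$ if it has an end in $Z$. It costs $2$ if it joins $1$ to $-1$, and is then called *dry*. Other bonds cost nothing.

Given $u_j$, write $K=I_j$ and $C=\#Z_j$. Then $u_{j+1}$ is any minimizer of
$$F(u)=E(u)+D(I)+\eta\,|\#Z-C|,\qquad D(I)=\lambda\sum_{p\in K\setminus I}d(p)+\lambda\sum_{p\in I\setminus K}\operatorname{dist}(p,K).\tag{1}$$
Here distances are in $\ell^1$, and $d(p)=\operatorname{dist}(p,\mathbb Z^2\setminus K)$ is the *depth* of $p$. Set
$$A_\varepsilon(t)=\varepsilon\bigl(I_{\lfloor t/\tau\rfloor}+[-\tfrac12,\tfrac12]^2\bigr).$$
For $S\subset\mathbb Z^2$, let $S^+$ be $S$ together with its nearest neighbours.

An *octagon* is a convex polygon with outer normals in $\mathcal N=\{-1,0,1\}^2\setminus\{0\}$. For a compact set $S$ put $s_\nu(S)=\max_{x\in S}\nu\cdot x$. The *side* $\nu$ of $S$ is the set where this maximum is attained. If $\nu^\pm$ are the two directions of $\mathcal N$ adjacent to $\nu$, the side $\nu$ of an octagon has $\ell^\infty$-length
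$$L_\nu=\begin{cases}s_{\nu^+}+s_{\nu^-}-2s_\nu&\text{for axial }\nu,\\ s_{\nu^+}+s_{\nu^-}-s_\nu&\text{for diagonal }\nu.\end{cases}\tag{2}$$
The four axial directions are always called *active*. The four diagonal directions are active only if $\gamma>2$.

**Theorem 1.** *Let $A$ be an octagon with eight sides of positive length. Let $\varepsilon I_0=A^\varepsilon\cap\varepsilon\mathbb Z^2$, where $A^\varepsilon$ are octagons converging to $A$ in the Hausdorff distance. If $\gamma<2$, assume*
$$\#(I_0^+\setminus I_0)\le\#Z_0=o(\varepsilon^{-2}).\tag{3}$$
*For any choice of minimizers, every sequence $\varepsilon\to0$ has a subsequence for which there are $T\in(0,\infty]$ and a nonincreasing family of octagons $A(t)$, $0\le t<T$, with $A(0)=A$ and the following properties.*

1. *$A_\varepsilon(t)\to A(t)$ in the Hausdorff distance, locally uniformly on $[0,T)$.*
2. *For active $\nu$, the side length $L_\nu(t)$ is positive and $\sigma_\nu(t)=s_\nu(A(t))$ is locally Lipschitz. For almost every $t$,*
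$$\lceil x_\nu\rceil-1\le-\zeta\dot\sigma_\nu\le\lfloor x_\nu\rfloor,\qquad x_\nu=\frac{2\kappa\zeta}{L_\nu(t)}.\tag{4}$$
3. *If $\gamma<2$, then $A(t)$ is the intersection of $A$ with a nonincreasing family of coordinate rectangles. Thus a diagonal side does not move while it has positive length, and does not reappear once it has vanished.*
4. *If $T<\infty$, then $A(t)$ shrinks to a point as $t\uparrow T$. For small $\varepsilon$, any given neighbourhood of this point contains $A_\varepsilon(t)$ for all $t\ge T$.*

When $x_\nu$ is not an integer, (4) is an equality.

### Previous results and what is new

Braides, Gelli and Novaga [BGN] introduced this lattice version of the Almgren–Taylor–Wang scheme for two phases and found the quantized velocity law. Two-phase octagons are treated in [BS, §4.1.5]. The static limit of the three-phase energy is due to Alicandro, Cicalese and Sigalotti [ACS].

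The best previous results on (1) in our setting are Theorems 4.7 ($\gamma>2$) and 5.14 ($\gamma<2$) of [CFS]. The sequel [CFS2] builds on that paper to treat partial wetting and $\gamma=2$. I know of no other proof of the two theorems.

Theorem 1 contains both. In the notation of [CFS], an axial side has $L_\nu=P_i$ and normal velocity $-\dot\sigma_\nu$. A diagonal side has $L_\nu=D_i/\sqrt2$ and normal velocity $-\dot\sigma_\nu/\sqrt2$. The inequality in (3) is their condition (5.1). Their statements do not mention subsequences, but their proof extracts one, and this is necessary (see the final remark).

The main novelty is the proof. In [CFS], a long analysis of local rearrangements of the three phases first shows that minimizers are connected. Further rearrangements then identify their shape. Here we eliminate the surfactant at the outset, and connectedness follows from equality in a lower bound. The argument also gives three improvements.

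- For $\gamma<2$, [CFS] treats only a selected class of "good minimizers". We need no selection.
- For $\gamma<2$, once $A(t)$ is a rectangle, [CFS] has the upper bound $\lfloor x_\nu\rfloor+1$ in (4). We obtain $\lfloor x_\nu\rfloor$, so the same law holds throughout the motion.
- Part 4 shows that the octagonal motion can end only by collapse to a point.

No result of these papers is assumed. From [CFS] I take the idea of writing the energy in terms of perimeters, the mass conservation argument, the exchange of extreme sites in Lemma 2, and the observation that spare surfactant can be stored at cut corners.

## 2. Preliminaries

Throughout, $\varepsilon$ is small. Error terms are uniform in the step and in the choice of minimizers.

### The energy

Let $J=I\cup Z$, and let $N$ be the number of dry bonds. For a finite set $S$, let $P(S)$ be the number of bonds leaving $S$. Let $w(S)$, $h(S)$ and $n(S)$ be the numbers of columns, rows and diagonals $\{p_1\pm p_2=\text{const}\}$ that meet $S$. Checking each type of bond gives
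$$E(u)=2\kappa\#Z+\tfrac\kappa2\bigl(P(I)+P(J)\bigr)+(2-\kappa)N.\tag{5}$$
Also
$$P(S)\ge2\bigl(w(S)+h(S)\bigr),\tag{6}$$
with equality exactly when the rows and columns of $S$ are intervals.

If $\gamma<2$, every minimizer has $\#Z=C$. Indeed, switching one site between $0$ and $-1$ changes $E$ by at most $8<\eta$. So in this case $C$ does not depend on $j$.

**Lemma 2.** *At every step, $\operatorname{conv}I_{j+1}\subset\operatorname{conv}I_j$.*

*Proof.* Let $p$ be a vertex of $\operatorname{conv}I$, where $I=I_{j+1}$. Choose a linear form that is injective on $\mathbb Z^2$ and maximal on $I$ at $p$. Let $q$ be its maximum point on $J$. Remove $p$ from $I$ and $q$ from $J$.

This preserves $\#Z$. It increases neither perimeter, because each removed site has at most two neighbours in its set. If a new dry bond $(q-e,q)$ appears, then $q-e\in I\setminus\{p\}$, so $p+e\notin J$ and the dry bond $(p,p+e)$ disappears. By (5), $E$ does not increase. If $p\notin K$, then $D$ decreases, which is impossible. ∎

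In particular, all the crystals have diameter $O(1/\varepsilon)$.

### Shapes

A *staircase* is a finite connected subset of $\mathbb Z^2$ whose rows and columns are intervals. If $K$ is a staircase, so is $K^+$.

Following [BD], call a finite set *Q-convex* if every site outside it is the vertex of a closed coordinate quadrant disjoint from it. This property is preserved by translations and intersections, and it implies equality in (6). We need two more facts.

*Staircases are Q-convex.* From a site outside a staircase, one horizontal ray and one vertical ray miss it. By connectedness, the staircase either avoids the closed quadrant between these rays or lies in its interior. In the second case it avoids the opposite quadrant.

*Interpolation: between Q-convex sets $S\subset S'$ there are Q-convex sets of every intermediate cardinality.* Take $p\in S'\setminus S$ and a quadrant at $p$ missing $S$. Delete from $S'$ a site of this quadrant farthest from $p$. The result is Q-convex and contains $S$, so we can repeat.

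Let $K$ be a staircase and $r\ge1$. The set $\{d\ge r\}$ is an intersection of translates of $K$, hence Q-convex. Each site of depth $r$ has a neighbour outside this set, so
$$\#\{d=r\}\le2\bigl(w(K)+h(K)\bigr).\tag{7}$$
Counting depths below and above $\varepsilon^{-1/2}$ separately gives
$$D(I)=O(1/\varepsilon)\quad\Longrightarrow\quad\#(K\setminus I)=O(\varepsilon^{-3/2}).\tag{8}$$

A *lattice octagon* is a staircase of the form $\{p\in\mathbb Z^2:\nu\cdot p\le b_\nu\text{ for all }\nu\in\mathcal N\}$. Write $R(K)$ for the smallest lattice rectangle containing $K$. For $\gamma<2$ only, a *near-rectangle* is a staircase $K$ with
$$\#(R(K)\setminus K)\le\delta:=C+\varepsilon^{-3/2}=o(\varepsilon^{-2}).$$
We call $K$ *regular* in the following cases:

- $\gamma>2$ and $K$ is a lattice octagon;
- $\gamma<2$, $K$ is a lattice octagon or a near-rectangle, and $\#(K^+\setminus K)\le C$.

Let $\ell_\nu(K)$ be the number of sites in the side $\nu$ of $K$. Put
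$$\mu(K)=\min\Bigl\{\min_{\nu\text{ active}}\ell_\nu(K),\ \frac{w(K)}3,\ \frac{h(K)}3,\ \frac\kappa\lambda\Bigr\}.$$

## 3. Two reduced problems

In Sections 3–5 we fix $c>0$ and assume that $K=I_j$ is regular with $\mu=\mu(K)\ge c/\varepsilon$. Constants may depend on $c$.

Put $g(z)=2\kappa z+\eta|z-C|$ if $\gamma>2$, and $g\equiv2\kappa C$ if $\gamma<2$. In the first case $g$ is increasing, with slopes $2\kappa+o(1)$. For finite $I\subset\mathbb Z^2$ define
$$\Psi(I)=g\bigl(n(I)+2\bigr)+2\kappa\bigl(w(I)+h(I)+2\bigr)+D(I).$$
For $\gamma<2$ define also
$$\Phi(I,W,H)=2\kappa C+\kappa\bigl(w(I)+h(I)+W+H\bigr)+D(I).$$
We minimize $\Phi$ over *admissible* triples, in which $W,H$ are integers with
$$W\ge w(I)+2,\qquad H\ge h(I)+2,\qquad WH\ge\#I+C.$$
Think of $W\times H$ as a box holding the crystal and the surfactant. Clearly $\Phi\ge\Psi$. The choice
$$W=w(I)+2+\lceil\sqrt C\rceil,\qquad H=h(I)+2+\lceil\sqrt C\rceil\tag{9}$$
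is always admissible.

Our aim is the following description of one step.

**Proposition 3.** *There is $M=M(c)$ such that, for small $\varepsilon$, the crystal $I=I_{j+1}$ is a regular subset of $K$. For active $\nu$, the displacement $\alpha_\nu=s_\nu(K)-s_\nu(I)$ satisfies*
$$\alpha_\nu\le M,\qquad\lambda(\alpha_\nu+1)\ell_\nu(I)\ge\kappa,\qquad\mu(I)\ge\mu(K)-M.\tag{10}$$

*(a) If $K$ is not a near-rectangle, then $I=\{p\in K:\nu\cdot p\le s_\nu(K)-\alpha_\nu\text{ for all active }\nu\}$, and*
$$\lambda\alpha_\nu\ell_\nu(K)-o(1)\le2\kappa\le\lambda(\alpha_\nu+1)\ell_\nu(K)+o(1).\tag{11}$$

*(b) If $K$ is a near-rectangle, then so is $I$, and $(I,W,H)$ minimizes $\Phi$ for some $W,H$.*

A *line* will mean a lattice line that meets $K$ and has an active normal. It has *rank* $r$ if it is the $r$-th line counted from the nearer parallel side of $K$. Its sites then have depth at most $r$.

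**Lemma 4.** *(a) A near-rectangle $K$ contains the rectangle obtained by removing $\lceil\sqrt\delta\rceil$ outer layers from $R(K)$. If $p\in K$ lies in the $r$-th row from the top and $r<\mu$, then $p-e_2\in K$. The same holds at the other sides.*

*(b) For any regular $K$ and fixed $r$, every line of rank at least $r$ has at least $\mu-6r$ sites of depth at least $r$.*

*Proof.* (a) Every quadrant at a site of the smaller rectangle contains more than $\delta$ sites of $R(K)$, so it meets $K$. The first claim follows by Q-convexity. If $p-e_2\notin K$, a quadrant at $p-e_2$ missing $K$ must point downward. It confines the left or right side of $K$ to the top $r$ rows, so $r\ge\mu$.

(b) In a lattice octagon,
$$d(p)=\min_{\nu\in\mathcal N}\bigl(s_\nu(K)+1-\nu\cdot p\bigr)\qquad(p\in K).\tag{12}$$
By convexity, the line has at least $\mu-1$ sites in $K$. Each of the six terms of (12) that vary along the line is less than $r$ at no more than $r-1$ of these sites.

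In a near-rectangle, (a) shows that $K$ contains a rectangle of thickness $\lceil\mu\rceil$ along each side. This handles ranks up to $\mu/2$. The inner rectangle in (a) handles larger ranks. ∎

Replacing $I$ by $I\cap K$ strictly lowers $\Psi$ and $\Phi$ unless $I\subset K$. So minimizers exist and lie in $K$. Call a line *occupied* if it meets $I$, and *missed* otherwise. Fix an integer $m>3\kappa\zeta/c$.

**Lemma 5.** *A minimizer of $\Psi$ or of $\Phi$ misses only lines of rank less than $m$.*

*Proof.* Comparison with $K$, using (9) for $\Phi$, gives $D(I)=O(1/\varepsilon)$. By (8) and Lemma 4(b) with $r=1$, only $O(\varepsilon^{-1/2})$ lines are missed.

*Restore* a missed line by adding to $I$ those of its sites in $K$ that lie on no other missed line. For $\Phi$, also raise $H$ by one if the line is a row, or $W$ by one if it is a column. This preserves admissibility. The terms other than $D$ increase by at most $2\kappa+o(1)$. If the rank were at least $m$, Lemma 4(b) would make $D$ decrease by at least
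$$\lambda m\bigl(\mu-O(\varepsilon^{-1/2})\bigr)>3\kappa,$$
a contradiction. ∎

**Lemma 6.** *If $K$ is a lattice octagon, every minimizer of $\Psi$ is a lattice octagon of the form in Proposition 3(a) and satisfies (10) and (11).*

*Proof.* A site of $K$ on no missed line belongs to $I$, since adding it would lower $D$ at no cost. So $I$ is $K$ with $O(1)$ lines removed.

Consider the $r$-th line from an active side $\nu$, where $r\le m$. By (12), it has $\ell_\nu(K)+O(1)$ sites in $K$. All but $O(1)$ of them have depth $r$ and lie on no other missed line. If the line is missed, restoring it shows that
$$\lambda r\ell_\nu(K)\le2\kappa+o(1).$$
If it is occupied, deleting it shows that
$$\lambda r\ell_\nu(K)\ge2\kappa-o(1).$$
Since $\lambda\ell_\nu(K)\ge c/\zeta$, the missed ranks form an initial segment $1,\dots,\alpha_\nu$, and (11) holds. Finally, $\alpha_\nu<m$ and $\ell_\nu(I)=\ell_\nu(K)+O(1)$ give (10). ∎

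## 4. Proof of Proposition 3 for $\gamma>2$

By Lemma 6, it suffices to show that the crystal of a minimizer of $F$ minimizes $\Psi$.

**Upper bound.** Let $I$ be $K$ or a minimizer of $\Psi$, and take $J=I^+$. Then $N=0$, and (6) is an equality for $I$ and $J$. Let $L_\nu$ be the side lengths of $\operatorname{conv}I$. The surfactant occupies $L_\nu+1$ sites along each axial side and $L_\nu$ further sites along each diagonal side. By (2),
$$\#Z=\sum_\nu L_\nu+4=\sum_{\nu\text{ diagonal}}s_\nu(I)+4=n(I)+2.$$
By (5), this configuration has $F=\Psi(I)$. Hence $\min F\le\min\Psi$.

**Lower bound.** Let $u$ minimize $F$. We have
$$g(0)+D(I)\le F(u)\le\Psi(K)=g(0)+O(1/\varepsilon),$$
so (8) applies. In particular $I\ne\emptyset$.

Let $p$ be a vertex of $\operatorname{conv}I$. For each $y\ne0$, one of $p\pm y$ is outside $I$. Taking all $y$ with $\|y\|_1<d(p)$ and using (8), we get $d(p)=O(\varepsilon^{-3/4})$.

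At least two neighbours of $p$ lie outside $I$. If one had the value $-1$, the bonds at $p$ would cost at least $2+\kappa$. Setting $u(p)=0$ would then lower $E$ by at least $2-3\kappa>0$. The other terms of $F$ would rise by at most $\lambda d(p)+\eta=o(1)$. So all neighbours of $p$ lie in $J$.

It follows that $J$ extends beyond $I$ in all eight directions:
$$w(J)\ge w(I)+2,\qquad h(J)\ge h(I)+2,\qquad n(J)\ge n(I)+4.$$

Now consider a unit square with corner values $a,b,a',b'$ in cyclic order. We claim that
$$|a-a'|+|b-b'|\le\#\{\text{zero corners}\}+2\,\#\{\text{dry edges}\}.$$
If neither difference is $2$, each nonzero difference involves its own zero corner. If, say, $a=-a'=\pm1$, each of $b,b'$ is zero or lies on exactly one dry edge. The right side is then $2+|b|+|b'|$, which proves the claim.

Sum the claim over all unit squares. The left sides add up to the variation of $u$ along all diagonals. This variation is at least $2$ on a diagonal meeting $J$, and at least $4$ on one meeting $I$. Thus
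$$4(\#Z+N)\ge2n(I)+2n(J)\ge4\bigl(n(I)+2\bigr).$$
The slopes of $g$ are less than $2-\kappa$, so
$$g(\#Z)+(2-\kappa)N\ge g(\#Z+N)\ge g\bigl(n(I)+2\bigr).$$
With (5) and (6), this gives $F(u)\ge\Psi(I)$. Hence $I$ minimizes $\Psi$. ∎

## 5. Proof of Proposition 3 for $\gamma<2$

**Upper bound.** We claim that if $(I,W,H)$ is admissible, $\emptyset\ne I\subset K$, and $I$ meets every row and column of $R=R(I)$, then
$$\min F\le\Phi(I,W,H).\tag{13}$$
Let $R^*$ be the rectangle $R$ enlarged by one layer, and let $B\supset R^*$ be a $W\times H$ rectangle. By (5), it suffices to find Q-convex sets $I'\subset R$ and $J'\subset B$ with
$$(I')^+\subset J',\qquad\#J'=\#I'+C,\qquad D(I')\le D(I).$$

If $\#(R\cap K)+C\ge WH$, take $J'=B$ and let $I'$ consist of the $WH-C$ deepest sites of $R\cap K$. Break ties by interpolating between consecutive sets $R\cap\{d\ge r\}$, so that $I'$ is Q-convex. Since $\#I\le WH-C$, we have $D(I')\le D(I)$.

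Otherwise take $I'=R\cap K$. The Q-convex set $S=R^*\cap K^+$ contains $(I')^+$, and $S\setminus I'$ injects into $K^+\setminus K$ as follows. Sites in $R$ stay where they are. From the sites in $R^*\setminus R$, draw disjoint axial rays away from $R$, and send each site to the last point of $K^+$ on its ray. Hence $\#S\le\#I'+C\le\#B$. Interpolation between $S$ and $B$ gives $J'$. This proves (13).

**Lower bound.** Let $u$ minimize $F$. Applying (13) to $K$, with (9), gives $D(I)=O(1/\varepsilon)$. So $I\ne\emptyset$.

Let $N_1$ and $N_2$ count the horizontal and vertical dry bonds, and put $W=w(J)+N_1$ and $H=h(J)+N_2$. The right neighbour of a rightmost site of $I$ either gives $J$ an extra column or ends a horizontal dry bond. The same argument applies in the other three directions. Also $WH\ge\#J=\#I+C$. So $(I,W,H)$ is admissible, and (5) and (6) give
$$F(u)\ge\Phi(I,W,H)+(2-2\kappa)N\ge\Psi(I).\tag{14}$$
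If $F(u)=\Phi(I,W,H)$, then the rows and columns of $I$ are intervals. Moreover $N=0$, so $\#(I^+\setminus I)\le C$.

**Case (a): $K$ is not a near-rectangle.** By Lemma 6, a minimizer $I^*$ of $\Psi$ satisfies
$$\#(R(I^*)\setminus I^*)\ge\delta-O(1/\varepsilon)\ge C.$$
So $(I^*,w(I^*)+2,h(I^*)+2)$ is admissible, and (13) gives $\min F\le\min\Psi$. Equality therefore holds throughout (14), and Lemma 6 finishes this case.

**Case (b): $K$ is a near-rectangle.** Take a minimizer of $\Phi$. Suppose a missed row lies between occupied rows. By Lemma 5 we may assume that it is among the top $m$ rows of $K$. Slide all sites above it down by one.

No depth decreases. Indeed, the open $\ell^1$-ball of radius $d(p)$ about a moved site $p$ lies in the top $2m$ rows of $K$. By Lemma 4(a), its downward translate also lies in $K$. The numbers $w,h,\#I$ are unchanged, so we obtain a minimizer with a smaller bounding rectangle. Repeating this on all four sides closes every gap. Then (13) gives $\min F\le\min\Phi$.

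Consequently the triple $(I,W,H)$ in (14) minimizes $\Phi$, and $F(u)=\Phi(I,W,H)$. It remains to read off the shape of $I$. Put $b=\min_I d$, so that $b\le m$ by Lemma 5. Minimality of $\Phi$ gives three facts.

1. Every occupied line $\Lambda$ has $\lambda\sum_{I\cap\Lambda}d\ge\kappa$. Otherwise delete it.
2. Every site of depth greater than $b$ on no missed line belongs to $I$. Otherwise exchange it for a site of depth $b$.
3. Any set of at most $W$ sites of $K\setminus I$ on no missed line has $\lambda\sum d\le\kappa$. Otherwise add it and raise $H$ by one.

*The set $I$ is a near-rectangle.* By fact 2, $I\supset\{d>m\}$. So $I$ contains a rectangle obtained from $R(K)$ by removing $o(1/\varepsilon)$ layers. Every row of $I$ is an interval with at least a constant times $1/\varepsilon$ sites: use fact 1 for ranks at most $m$, and Lemma 4(b) for larger ranks. Each row therefore meets a column through the inner rectangle. Since the columns of $I$ are intervals too, $I$ is a staircase.

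If $I=R(I)\cap K$, then $R(I)\setminus I\subset R(K)\setminus K$. Otherwise, adding a site of $(R(I)\cap K)\setminus I$ must violate admissibility, so $\#(R(I)\setminus I)\le WH-\#I=C$. In both cases $I$ is a regular near-rectangle.

*The bounds (10).* Let the top row of $I$ have rank $r=\alpha_{e_2}+1$ and $\ell$ sites. Then $b\le r\le m$, and fact 1 gives $\lambda r\ell\ge\kappa$. There are three possibilities.

- If $r=1$, then $\ell\ge\kappa/\lambda$.
- If $r>b$, then fact 2 and Lemma 4(b) give $\ell\ge\mu-8m$, since at most $2m$ columns are missed.
- If $r=b\ge2$, consider the $w(I)-\ell$ columns of $I$ that do not reach the top row. The site just above each has depth at least $r-1$. Fact 3 gives $\lambda(r-1)(w(I)-\ell)\le\kappa\le\lambda r\ell$, so $\ell\ge w(I)/3$.

The other sides are treated in the same way. Thus (10) holds with $M=8m$. ∎

## 6. Proof of Theorem 1

### Compactness

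Proposition 3 gives the following persistence property.

> **(P)** A regular crystal with $\mu\ge2c/\varepsilon$ stays regular, with $\mu\ge c/\varepsilon$, for a further time $\zeta c/M(c)$.

Let $t_\varepsilon$ be the first time $j\tau$ at which $I_j$ is a near-rectangle, or $\infty$ if there is none. Pass to a subsequence along which $t_\varepsilon\to t_*\in[0,\infty]$ and each $\varepsilon s_\nu(I_{\lfloor t/\tau\rfloor})$ converges in $[-\infty,\infty)$ for every rational $t\ge0$.

Let $T$ be the supremum of the times $t$ with this property: for some $c>0$ and all small $\varepsilon$, every $I_j$ with $j\tau\le t$ is regular and has $\mu(I_j)\ge c/\varepsilon$. By (P), $T>0$.

For active $\nu$, the bound $\alpha_\nu\le M$ shows that $\varepsilon s_\nu(I_{\lfloor t/\tau\rfloor})$ converges locally uniformly on $[0,T)$. The limit $\sigma_\nu$ is nonincreasing and locally Lipschitz. Define
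$$A(t)=\{x\in A:\nu\cdot x\le\sigma_\nu(t)\text{ for all active }\nu\}.$$

Let $O_j$ be the polygon cut from $\operatorname{conv}I_0$ by the inequalities $\nu\cdot x\le s_\nu(I_j)$ for active $\nu$. Up to time $t_\varepsilon$, we have $I_j=O_j\cap\mathbb Z^2$. Afterwards, $I_j$ is within Hausdorff distance $O(\sqrt\delta)=o(1/\varepsilon)$ of both $O_j$ and $R(I_j)$, by Lemma 4(a).

Nonempty polygons with fixed normals depend continuously on the constants in their defining inequalities. So $\varepsilon O_{\lfloor t/\tau\rfloor}\to A(t)$ locally uniformly, which proves parts 1 and 3. By (2), the side lengths also converge locally uniformly, and the active ones have positive limits.

### The velocity before $t_*$

Fix $t_0<\min(t_*,T)$ and put $x=x_\nu(t_0)$. If $j\tau$ is close to $t_0$ and $\varepsilon$ is small, (11) places $\alpha_\nu$ arbitrarily close to the interval $[x-1,x]$. Being an integer, it then satisfies $\lceil x\rceil-1\le\alpha_\nu\le\lfloor x\rfloor$. Averaging over these steps gives (4).

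### The velocity after $t_*$

Here $A(t)$ is a rectangle. We use one competitor, a telescoping sum, and Minty's monotonicity argument [M].

Fix $t_0\in(t_*,T)$ at which the four $\sigma_\nu$ are differentiable. Write $L_\nu=L_\nu(t_0)$ and $v_\nu=-\dot\sigma_\nu(t_0)$. Consider the steps with $t_0\le j\tau\le t_0+\theta$, where $\theta$ is small. The symbol $\rho$ will denote any error of size $O(\theta)+o(1)$, uniformly in these steps.

Let $(I_j,W_j,H_j)$ be the triples from Proposition 3(b), and put
$$\mathsf e_j=\kappa\bigl(w(I_j)+h(I_j)+W_j+H_j\bigr).$$
Comparison with (9) shows that $W_j-w(I_j)$ and $H_j-h(I_j)$ are $o(1/\varepsilon)$. Hence
$$\varepsilon\mathsf e_j=2\kappa\sum_\nu\sigma_\nu(j\tau)+o(1).\tag{15}$$

The two diagonals of the rectangle $A(t_0)/\varepsilon$ divide the plane into four sectors $S_\nu$, one for each side. With $d$ the depth in $I_j$, every fixed $r\ge1$ satisfies
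$$\varepsilon\,\#\bigl(S_\nu\cap\{d=r\}\bigr)=L_\nu+\rho.\tag{16}$$
Indeed, along all but $\rho/\varepsilon$ of the lines perpendicular to side $\nu$, the depth passes from $0$ to at least $r$ inside $S_\nu$, by Lemma 4(a). It changes by at most one between neighbours, which gives the lower bound. The four lower bounds and (7) give the upper bounds.

Fix four numbers $\xi_\nu>0$; the errors may depend on them. Put $a_\nu=\lfloor\xi_\nu\rfloor$, and let $\xi$ be the function equal to $\xi_\nu$ on $S_\nu$. Set
$$G=\{p\in I_j:d(p)\le\xi(p)\}.$$
By (16), $\varepsilon\#(G\cap S_\nu)=a_\nu L_\nu+\rho$.

To build the competitor, remove from $I_j$ the set $G$ and the outer $a_\nu$ lines on each side $\nu$. These lines contain only $\rho/\varepsilon$ sites of $I_j\setminus G$, all of bounded depth. Reduce $W_j$ by $a_{e_1}+a_{-e_1}$, and reduce $H_j$ by $a_{e_2}+a_{-e_2}$.

Both $WH$ and $\#I$ drop by $(\sum_\nu a_\nu L_\nu+\rho)/\varepsilon$. So we can restore admissibility by removing $\rho/\varepsilon$ further sites of depth $1+\max_\nu a_\nu$. There are enough such sites by (16). With $X_j=I_j\setminus I_{j+1}$, minimality of $\Phi$ gives
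$$\mathsf e_{j+1}+\lambda\sum_{X_j}d\le\mathsf e_j-2\kappa\sum_\nu a_\nu+\lambda\sum_Gd+\rho.$$
By the definition of $G$, we have $\sum_G(d-\xi)\le\sum_{X_j}(d-\xi)$. Therefore
$$\mathsf e_{j+1}-\mathsf e_j+\lambda\sum_{X_j}\xi\le\sum_\nu a_\nu\Bigl(\frac{L_\nu\xi_\nu}\zeta-2\kappa\Bigr)+\rho.$$

Multiply by $\tau$, sum over the steps, and let $\varepsilon\to0$. The energy terms telescope, and by (15) they give $-2\kappa\zeta\theta\sum_\nu v_\nu+o(\theta)$. The sets $X_j$ are disjoint. Their contribution is the area of $A(t_0)\setminus A(t_0+\theta)$, weighted by $\xi_\nu$ in each sector, which is $\theta\sum_\nu\xi_\nu L_\nu v_\nu+o(\theta)$. Dividing by $\theta$ and letting $\theta\to0$, we obtain
$$\sum_\nu L_\nu\bigl(\zeta v_\nu-\lfloor\xi_\nu\rfloor\bigr)(\xi_\nu-x_\nu)\le0.$$
Take $\xi_{\nu'}=x_{\nu'}$ for all $\nu'\ne\nu$. Letting $\xi_\nu\downarrow x_\nu$ gives $\zeta v_\nu\le\lfloor x_\nu\rfloor$. Letting $\xi_\nu\uparrow x_\nu$ gives $\zeta v_\nu\ge\lceil x_\nu\rceil-1$. This completes part 2.

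### The final time

Suppose $T<\infty$, and put $A(T)=\bigcap_{t<T}A(t)$. By (2), the side lengths extend continuously to $T$. Assume that $A(T)$ is not a point.

We first show that no active side vanishes at $T$. Suppose the active side $\nu$ of $A(T)$ is a single point. Consider the two sides of positive length that meet there; they have opposite normals if $A(T)$ is a segment. By parts 2 and 3, these two sides have bounded speed near $T$. The side $\nu$ of $A(t)$ lies between their supporting lines, and on or beyond its own final line. Hence $L_\nu(t)=O(T-t)$. But then (4) gives $-\dot\sigma_\nu\ge2\kappa/L_\nu-1/\zeta$, which is not integrable up to $T$. This is impossible.

So $\sum_{\nu\text{ active}}x_\nu\le V$ on $[0,T)$ for some constant $V$. Fix $t<t'<T$. By (4), for small $\varepsilon$ some step in $[t,t']$ has $\sum_\nu\alpha_\nu\le V+1$. By the middle inequality of (10), the crystal after that step satisfies
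$$\mu\ge\frac{\kappa\zeta}{3(V+2)\,\varepsilon}.$$
This constant does not depend on $t$ or $t'$. Choosing $t$ close to $T$ and applying (P) contradicts the definition of $T$.

Thus $A(T)$ is a point. Part 1 and Lemma 2 now give the rest of part 4. ∎

**Remark (subsequences are necessary).** In each example below, Theorem 1 determines the motions from $(1+\beta)A$ and $(1-\beta)A$ on a fixed time interval, and these motions stay apart as $\beta\downarrow0$. Taking $A^\varepsilon=(1\pm\beta_\varepsilon)A$, with alternating signs and $\beta_\varepsilon\to0$ slowly, therefore prevents convergence of the whole family.

- For $\gamma>2$, let every $L_\nu$ equal $2\kappa\zeta$. The larger octagon is stationary. The smaller one has $\dot\sigma_\nu=-1/\zeta$ for every $\nu$ until time $(1-2\beta)\kappa\zeta^2$.
- For $\gamma<2$, let $A$ have height $\kappa\zeta$, very long horizontal sides and short diagonal sides. Once the diagonal sides have vanished, the vertical sides move at speed $1/\zeta$ in the larger crystal and $2/\zeta$ in the smaller one.
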